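\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\hu}{\widehat u}
\newcommand{\hq}{\widehat q}
\newcommand{\gvf}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\proof}{\noindent{\sc Proof.} }
\newcommand{\qed}{\hfill$\Box$\par\medskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{pro}[lemma]{Proposition}
\newtheorem{defi}[lemma]{Definition}

\title{Summability of solutions of the heat equation in several space variables and trapped geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

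\begin{document}
\maketitle

\begin{abstract}
We study the formal solution of a heat equation with variable coefficients in any number of space variables. The diffusivity is a matrix which is positive on $\R^n$, holomorphic on a conic neighbourhood of $\R^n$, and satisfies a mild condition at infinity. The data are holomorphic on such a neighbourhood, with exponential growth of order 2. This is the condition of Lutz, Miyake and Sch\"afke for the classical equation. We prove that all these data give 1-summable solutions in the positive direction if and only if the metric defined by the diffusivity has no trapped geodesic. One trapped geodesic destroys summability at every real point, for generic data. On a closed analytic manifold, the only solutions that are 1-summable in this direction are the convergent ones.
\end{abstract}

\tableofcontents

\section{The problem}

Let $\gvf$ be a holomorphic germ at $0\in\C$. The only power series in $t$ which solves $\partial_tu=\partial_z^2u$, $u(0,z)=\gvf(z)$, is
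$$
\hu(t,z)=\sum_{\ell\geq0}\frac{t^\ell}{\ell!}\,\gvf^{(2\ell)}(z),
$$
and as a rule it diverges. D.A.~Lutz, M.~Miyake and R.~Sch\"afke (\cite{LMS99}) proved that it is 1-summable in the direction $\arg t=0$ exactly when $\gvf$ extends holomorphically to two sectors around $\R^+$ and $\R^-$, with a bound $Ce^{K|z|^2}$. Thus $1/(1+z^2)$ gives a summable series in this direction and $1/(1-z)$ does not. The merit of this criterion is that it can be read on the datum.

The theory for constant coefficients has been developed far (\cite{Bal99}, \cite{Bal04}, \cite{BM04}, \cite{Mk05},\dots). For a variable diffusivity $a(z)$ in one space variable, with at most a simple zero, W.~Balser and M.~Loday-Richaud (\cite{BL09}) showed that $\hu$ is 1-summable if and only if the inhomogeneity and the two traces $\hu(t,0)$, $\partial_z\hu(t,0)$ are. They also pointed out the drawback of this condition: the traces belong to the unknown, and for a general $a$ they cannot be computed in practice. Trace conditions have since been obtained for many other equations (see \cite{Re16}). Some polynomial diffusivities in one variable were treated directly in \cite{CPT12}.

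In several space variables, conditions on the data are known for the Laplacian, in terms of spherical means (\cite{Mi12}), and for sums of squares of commuting vector fields (\cite{Ly14}). See also \cite{CT07} for nonlinear systems and \cite{Ha13} for heat kernels with a potential. In these works the principal part has constant coefficients in suitable coordinates. For curved metrics, a conjectural link between complex geodesics and the Borel singularities of the heat kernel is discussed in \cite{LLT26}. To our knowledge, it was not known for which curved media the condition of \cite{LMS99} implies summability.

\bigskip

We answer this question in all dimensions, for the following class of media. Write $z=x+iy\in\C^n$, $\partial_j=\partial/\partial z_j$, $\jx=(1+|x|^2)^{1/2}$ and
$$
\Gamma_\delta=\{z\in\C^n:\ |y|<\delta\jx\}.
$$
A dot denotes the bilinear product on $\C^n$, and $z^2=z\cdot z$. The problem is
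\begin{equation}\label{heat}
\left\lbrace\begin{array}{l}
\partial_t\hu-L\hu=\hq(t,z)\\[2pt]
\hu(0,z)=\gvf(z)
\end{array}\right.
\qquad
L=\sum_{j,k=1}^na_{jk}(z)\partial_j\partial_k+\sum_{j=1}^nb_j(z)\partial_j+b_0(z).
\end{equation}
With $a=(a_{jk})$ and $b=(b_1,\dots,b_n)$, we assume that for some positive constants $\delta_0,C_0,c_0,R_0$:
\begin{description}
\item[(H1)] the coefficients are holomorphic on $\Gamma_{\delta_0}$, where $|a|\leq C_0$, $|b|\leq C_0\jx$ and $|b_0|\leq C_0\jx^2$;
\item[(H2)] for $x\in\R^n$ the matrix $a(x)$ is real symmetric, and $a(x)\geq c_0I$;
\item[(H3)] $2a(x)-(x\cdot\nabla)a(x)\geq c_0I$ for $|x|\geq R_0$.
\end{description}
By Cauchy's inequalities,
\begin{equation}\label{symb}
|\partial^\gamma a(z)|\leq C_\gamma\jx^{-|\gamma|}\quad\text{on }\Gamma_{\delta_0/2}.
\end{equation}
Condition (H3) holds, with a smaller $c_0$, as soon as $(x\cdot\nabla)a\to0$ at infinity. This is the case if $a$ has a limit at infinity in $\Gamma_{\delta_0}$. Nothing is assumed to be small, and the lower order terms may be complex. We only discuss the direction $\arg t=0$. The change of variables $t=e^{i\theta}t'$, $z=e^{i\theta/2}z'$ gives the corresponding statements for the direction $\theta$.

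The matrix $a(x)^{-1}$ is a complete Riemannian metric on $\R^n$. A geodesic $x(s)$ is called {\em trapped} if $|x(s)|$ does not tend to infinity as $s\to+\infty$. The metric is {\em non-trapping} if there is no such geodesic. Our main result (Theorem \ref{main}) can be summarized as follows.
\begin{center}
\fbox{\parbox{0.86\textwidth}{The condition of Lutz, Miyake and Sch\"afke on the data implies the 1-summability of $\hu$ if and only if the metric is non-trapping.}}
\end{center}
The criterion depends on the principal part of $L$ only. It is also global: a trapped geodesic, however far away, spoils the summability of the germ of $\hu$ at every real point. No geodesic is trapped when $n=1$, so this obstruction cannot be seen in the setting of \cite{LMS99} and \cite{BL09}.

The theorem describes the equations for which the condition on the data is sufficient. When $n\geq2$ this condition is not necessary for an individual datum, even for $L=\Delta$, because any harmonic germ is a stationary solution. We do not describe all the summable data on $\R^n$.

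\bigskip

Section 2 contains the Gevrey estimates, and Section 3 the statement and proof of the main theorem. In Section 4 we make the criterion explicit for radial media, where it gives a sharp threshold. We also determine all the summable data on a closed manifold.

Non-trapping is known to govern the smoothing effect for the Schr\"odinger equation (\cite{Doi96}, \cite{RZ99}, \cite{MNS06}) and the absence of resonances near the real axis (\cite{HS86}, \cite{BLR87}), and we borrow from these subjects. The idea of deforming phase space by an escape function is due to Helffer and Sj\"ostrand (\cite{HS86}). We carry it out on a tube in $\C^n$, where an integration by parts replaces the microlocal calculus. We also use complex dilations as in \cite{AC71}, Gaussian weights as in \cite{Ar68}, a Gaussian transform in time as in \cite{Ro91}, and Gaussian beams (\cite{Ra82}).

\section{Gevrey properties}

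We write $\hu=\sum_\ell u_\ell(z)t^\ell/\ell!$ and $\hq=\sum_\ell q_\ell(z)t^\ell/\ell!$. Problem (\ref{heat}) has a unique formal solution, given by
\begin{equation}\label{rec}
u_0=\gvf,\qquad u_{\ell+1}=Lu_\ell+q_\ell .
\end{equation}
For small $\alpha>0$ and $t_0>0$, let $\Sigma(\alpha,t_0)$ be the sector $\{0<|t|<t_0,\ |\arg t|<\frac\pi2+\alpha\}$. The letters $C$ and $c$ denote positive constants which may change from line to line.

\begin{defi}[Admissible data]\label{adm}
The pair $(\gvf,\hq)$ is {\rm admissible} if there are $\delta,C,K>0$, a sector $\Sigma=\Sigma(\alpha,t_0)$ and a function $q\in\sO(\Sigma\times\Gamma_\delta)$ with Taylor series $\hq$ at $t=0$, such that $\gvf\in\sO(\Gamma_\delta)$ and, for all $\ell\geq0$,
$$
|\gvf(z)|\leq Ce^{K\jx^2},\qquad |\partial_t^\ell q(t,z)|\leq CK^\ell(2\ell)!\,e^{K\jx^2}\quad\text{on }\Sigma\times\Gamma_\delta .
$$
\end{defi}
For $n=1$ and $\hq=0$ this is the condition of \cite{LMS99}. For admissible data we always take $\delta\leq\min(\delta_0,1/4)$.

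\begin{pro}\label{gevrey}
For admissible data there are constants $C',K'$, depending only on $n,\delta,C,K,C_0$, such that
\begin{equation}\label{gev}
|u_\ell(z)|\leq C'K'^{\,\ell}(2\ell)!\,e^{K'\jx^2}\quad\text{for all }\ell\geq0,\ z\in\Gamma_{\delta/2}.
\end{equation}
If $\gvf$ and each $q_\ell$ are $O(e^{-3|x|})$ on $\Gamma_\delta$, then each $u_\ell$ is $O(e^{-|x|})$ on $\Gamma_{\delta/2}$.
\end{pro}

\proof Let $z_0=x_0+iy_0\in\Gamma_{\delta/2}$. The closed ball $D$ with centre $z_0$ and radius $\delta/4$ lies in $\Gamma_\delta$, and $\jx\leq2\langle x_0\rangle$ on it. Apply Cauchy's inequalities on $j$ concentric balls whose radii decrease by steps of $\delta/4j$. By (H1), each application of $L$ costs a factor at most $C(j+\langle x_0\rangle)^2$. Since $X^{2j}\leq(2j)!\,e^X$ for $X\geq0$, we get
$$
|L^jf(z_0)|\leq (Ce)^j(2j)!\,e^{\langle x_0\rangle}\sup_D|f|\qquad(f\in\sO(\Gamma_\delta)).
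$$
Both assertions follow from the formula $u_\ell=L^\ell\gvf+\sum_{j+k=\ell-1}L^jq_k$ and the inequality $(2j)!\,(2k)!\leq(2j+2k)!$.\qed

So the Gevrey order does not depend on the geometry of the medium.

\section{1-summability}

We use the definition of \cite[Def.~3.1]{BL09}, with several parameters $z$.

\begin{defi}[1-summability]\label{sum}
The series $\hu$ is {\rm 1-summable in the direction 0 at the point $x_0$} if there are a sector $\Sigma=\Sigma(\alpha,t_0)$, a complex neighbourhood $V$ of $x_0$ and a function $u\in\sO(\Sigma\times V)$, called its {\rm 1-sum}, such that for some $C,K$ and all $\ell\geq0$
$$
|\partial_t^\ell u|\leq CK^\ell(2\ell)!\ \text{ on }\Sigma\times V,\qquad \lim_{t\to0}\partial_t^\ell u(t,z)=u_\ell(z).
$$
\end{defi}

By Watson's Lemma the 1-sum is unique. We denote by $\sB_\delta$ the Banach space of bounded holomorphic functions on $\Gamma_\delta$. The pair $(\gvf,0)$ is admissible for every $\gvf\in\sB_\delta$.

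\begin{thm}\label{main}
Assume {\rm(H1)}, {\rm(H2)} and {\rm(H3)}.
\begin{description}
\item{(a)} Suppose that the metric is non-trapping. Then, for all admissible data, the formal solution of (\ref{heat}) is 1-summable in the direction 0 at every point of $\R^n$. Its 1-sum satisfies $\partial_tu-Lu=q$.
\item{(b)} Suppose that some geodesic is trapped. Let $\hq=0$ and $0<\delta<1$. Then, for all $\gvf$ outside a meagre subset of $\sB_\delta$, the formal solution of (\ref{heat}) is 1-summable in the direction 0 at no point of $\R^n$.
\end{description}
\end{thm}

We use the following notation in both cases. Let $p(z,\xi)=\sum a_{jk}(z)\xi_j\xi_k$, and let $m=\sqrt p$ for real $x,\xi$. The Hamiltonian field of a function $f$ is $H_f=\partial_\xi f\cdot\partial_x-\partial_xf\cdot\partial_\xi$. The flow $\Phi_s$ of $H_m$ commutes with positive dilations in $\xi$, and its trajectories project onto the unit speed geodesics.

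\subsection{Case of a non-trapping metric}

To reach a sector of opening larger than $\pi$, we must solve the equation a little beyond the imaginary axis in $t$, where it is a backward heat equation. We build a tube in $\C^n$ on which this problem is well posed. Fix admissible data, hence $\delta$, and a radius $R>1$. We prove (a) at the points $|x_0|<R-1$.

\begin{lemma}\label{escape}
There is a real smooth function $G_0(x,\xi)$ on $\R^n\times(\R^n\setminus0)$, positively homogeneous of degree 1 in $\xi$, with the following properties for $|\xi|=1$, uniformly in $x$:
\begin{description}
\item{(i)} $G_0$ and all its derivatives are bounded;
\item{(ii)} $G_0\geq R+1$, and $\partial_\xi^2G_0\geq I$ on $\xi^\perp$;
\item{(iii)} the function $G=x\cdot\xi+G_0$ satisfies $c\leq H_pG\leq C$.
\end{description}
\end{lemma}

\proof Put
\begin{equation}\label{h}
h=H_m(x\cdot\xi)=\frac{2p-x\cdot\partial_xp}{2m}.
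\end{equation}
By (\ref{symb}), $h$ and its derivatives are bounded on $S=\{m=1\}$. By (H3), $h\geq c_1>0$ on $S$ outside the compact set $S_0=S\cap\{|x|\leq R_0\}$.

A trajectory starting at $\varrho\in S_0$ eventually stays outside $S_0$. So there is a time $T_\varrho\geq1$ with $\int_0^{T_\varrho}h(\Phi_s\varrho)\,ds>c_1T_\varrho/2$. The same time works for nearby points, so by compactness we may take all $T_\varrho\leq T_1$.

Now cut any trajectory in $S$ into pieces. Follow it until it meets $S_0$, at $\varrho$ say, then follow it for the time $T_\varrho$, and repeat. On an interval $[0,T]$ the mean of $h$ is at least $c_1/2$ on every piece, except perhaps on a last one of length at most $T_1$. Hence $\int_0^Th\circ\Phi_s\,ds\geq c_1T/2-C$ on $S$. Fix $T$ so that this is at least $c_1T/4$, and set
$$
G=\frac1T\int_0^T(x\cdot\xi)\circ\Phi_s\,ds+Nm,\quad\text{that is,}\quad G_0=\int_0^T\Big(1-\frac sT\Big)h\circ\Phi_s\,ds+Nm .
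$$
Since $H_mm=0$, we have $H_pG=2mH_mG=\frac{2m}T\int_0^Th\circ\Phi_s\,ds$, which gives {\it (iii)}. The field $H_m$ has bounded derivatives near $S$, so the derivatives of $\Phi_s$ are bounded for $0\leq s\leq T$. This gives {\it (i)}. Finally $m\geq c$ and $\partial^2_\xi m\geq cI$ on $\xi^\perp$ when $|\xi|=1$. So {\it (ii)} holds for $N$ large.\qed

By {\it (i)} and {\it (ii)}, the Hessian of $G_0^2/2$ in $\xi$ is uniformly positive definite. Its Legendre transform is $F^2/2$, where
$$
F(x,\eta)=\max_{\xi\neq0}\frac{\eta\cdot\xi}{G_0(x,\xi)},\qquad c|\eta|\leq F(x,\eta)\leq\frac{|\eta|}{R+1}.
$$
By the inverse function theorem, $F$ is smooth for $\eta\neq0$, with bounded derivatives for $|\eta|=1$. The points where $F=1$ are the points $\eta=\partial_\xi G_0(x,\xi)$ with $G_0(x,\xi)=1$. At such a point
\begin{equation}\label{leg}
\partial_\eta F=\xi,\qquad\partial_xF=-\partial_xG_0 .
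\end{equation}
For small $\eps>0$ we define the tubes
$$
\Omega_+=\{\rho<0\},\quad\rho(z)=F\Big(x,\frac y\eps-x\Big)-1,\qquad\Omega_-=\{\bar z:z\in\Omega_+\}.
$$
We have $|y\mp\eps x|\leq C\eps$ on $\Omega_\pm$. Both tubes contain $V_0=\{|x|<R,\ |y|<\eps\}$. On $\partial\Omega_+$, let $\nu=\partial\rho/|\partial\rho|$, where $\partial\rho=(\partial_1\rho,\dots,\partial_n\rho)$, and let $Q=-p(z,\nu)$.

\begin{lemma}\label{sign}
For every small enough $\eps$ there are $\alpha\in(0,\pi/16)$ and $c>0$ such that
\begin{equation}\label{Q}
\re(e^{i\vartheta}Q)\geq c\quad\text{on }\partial\Omega_+,\ \text{ for all }\vartheta\in I_+=[-\tfrac\pi4,\tfrac\pi2+\alpha].
\end{equation}
\end{lemma}

\proof A point of $\partial\Omega_+$ has the form $z=x+i\eps\,\partial_\xi G(x,\xi)$ with $G_0(x,\xi)=1$. By (\ref{leg}), $\partial_y\rho=\xi/\eps$ and $\partial_x\rho=-\partial_xG$ at this point. So $2\eps\,\partial\rho=-i(\xi-i\eps\,\partial_xG)$, and
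$$
Q=\frac{p(x+i\eps\,\partial_\xi G,\ \xi-i\eps\,\partial_xG)}{|\xi-i\eps\,\partial_xG|^2}
=\frac{p(x,\xi)-i\eps H_pG(x,\xi)+O(\eps^2)}{|\xi-i\eps\,\partial_xG|^2}.
$$
The remainder is uniform in $x$, because of (\ref{symb}) and the bounds $c\leq|\xi|\leq C$, $|\partial_\xi G|\leq C\jx$, $|\partial_xG|\leq C$. By Lemma \ref{escape} {\it (iii)}, we have $c\leq|Q|\leq C$ and $-C\eps\leq\arg Q\leq-c\eps$ for small $\eps$. This gives (\ref{Q}) with $\alpha$ a small multiple of $\eps$.\qed

Since $a(\bar z)=\overline{a(z)}$, the same statement holds on $\partial\Omega_-$ with the interval $I_-=-I_+$.

Next we choose $r\in(0,1/2)$, depending only on $a$ and $\delta$, as follows. For $\zeta\in\C$ with $|\zeta-1|<r$, consider the strip
$$
S_\zeta=\{\zeta w:\ w\in\C^n,\ |\im w|<r\}.
$$
It lies in $\Gamma_{Cr}$, where $|a(z)-a(x)|\leq C'r$ by (\ref{symb}). We take $r$ so small that, for all these $\zeta$,
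\begin{equation}\label{ell}
S_\zeta\subset\Gamma_{\delta/4},\qquad\re\big(\zeta^{-2}a(z)\xi\cdot\bar\xi\,\big)\geq\frac{c_0}2|\xi|^2\quad(z\in S_\zeta,\ \xi\in\C^n).
\end{equation}
Then we fix $\eps<r$ so small that Lemma \ref{sign} holds and, with $\zeta_\pm=1\pm i\eps$, the closure of $\Omega_\pm$ lies in $\{\zeta_\pm w:|\im w|<r/2\}$.

Let $X_\zeta$ be the space of holomorphic functions on $S_\zeta$ which are square integrable on each smaller strip $\{\zeta w:|\im w|<r'\}$, $r'<r$. It is stable under differentiation.

{\em In the next three statements we assume, besides {\rm(H1)}, that $b$ and $b_0$ are bounded on $\Gamma_\delta$.} Then $LX_\zeta\subset X_\zeta$. Integrals over $\Omega_\pm$ are taken with respect to Lebesgue measure on $\C^n$.

\begin{lemma}\label{energy}
Let $\kappa\geq0$ and $\omega=e^{-2\kappa\jx^2}$. For $f\in X_{\zeta_\pm}$ and $\vartheta\in I_\pm$,
\begin{equation}\label{garding}
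\re\Big(e^{i\vartheta}\int_{\Omega_\pm}\omega\,Lf\,\bar f\Big)\leq C\int_{\Omega_\pm}\big(1+\kappa^2\jx^2+|b|^2+|b_0|\big)\,\omega\,|f|^2,
\end{equation}
where $C$ depends only on $a$ and on the tubes.
\end{lemma}

\proof We treat $\Omega=\Omega_+$; the other case is symmetric. The formulas for $\nu$ and $Q$ make sense in a collar $\{-\sigma\leq\rho\leq0\}$, where they give functions with bounded derivatives. If $\sigma$ is small, (\ref{Q}) holds in the collar with a smaller $c$. Take a cut-off function $\chi(\rho)$ with values in $[0,1]$, equal to 1 near $\partial\Omega$ and supported in the collar. Replace $\nu$ by $\chi\nu$ and $Q$ by $\chi Q+(1-\chi)e^{-i\pi/8}$. Now $\nu$ and $Q$ are smooth on $\overline\Omega$, they are bounded together with their first derivatives, and (\ref{Q}) holds on all of $\overline\Omega$. On the boundary we still have $|\nu|=1$ and $Q=-p(z,\nu)$.

Set
\begin{align*}
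Y_j&=\omega\,\bar f\sum_ka_{jk}\partial_kf+\omega f\sum_l\big((a\nu)_j\nu_l+Q\delta_{jl}\big)\overline{\partial_lf},\\
Z_l&=\omega\,\nu_l\,(a\nu\cdot\partial f)\,\bar f .
\end{align*}
On $\partial\Omega$ the relation $p(z,\nu)+Q=0$ gives
$$
\sum_jY_j\nu_j=\omega\,(a\nu\cdot\partial f)\bar f=\sum_lZ_l\bar\nu_l .
$$
By the divergence theorem, $\int_\Omega\partial_jY=\frac12\int_{\partial\Omega}Y\nu_j\,dS$ and $\int_\Omega\bar\partial_lZ=\frac12\int_{\partial\Omega}Z\bar\nu_l\,dS$ for smooth functions with compact support in $\overline\Omega$. Therefore
$$
\int_\Omega\Big(\sum_j\partial_jY_j-\sum_l\bar\partial_lZ_l\Big)=0 .
$$
Here a cut-off at infinity is removed by using that $f$ and its derivatives are in $L^2(\Omega)$.

Since $f$ is holomorphic, $\partial_j$ kills $\bar f$ and $\overline{\partial_lf}$, while $\bar\partial_l$ kills $\partial f$. The term $\omega(a\nu\cdot\partial f)\sum_l\nu_l\overline{\partial_lf}$ appears in both sums and cancels. There remains
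$$
\int_\Omega\omega\,\bar f\sum_{j,k}a_{jk}\partial_j\partial_kf=-\int_\Omega\omega\,Q\,|\partial f|^2+O\Big(\int_\Omega(\omega+|\nabla\omega|)\,|f|\,|\partial f|\Big).
$$
Add the lower order terms of $L$, multiply by $e^{i\vartheta}$ and take real parts. By (\ref{Q}) the first term on the right contributes at most $-c\int\omega|\partial f|^2$. Since $|\nabla\omega|\leq4\kappa\jx\omega$, the Cauchy--Schwarz inequality gives (\ref{garding}).\qed

Let $\sS$ be the Banach space of holomorphic functions on $\Gamma_{\delta/2}$ which are $O(e^{-|x|})$. It is contained in every $X_\zeta$.

\begin{lemma}\label{resolvent}
For large real $\lambda$ and all $|\zeta-1|<r$, the map $\lambda-L:X_\zeta\to X_\zeta$ is bijective. If $f\in\sS$, the solution $g_\zeta\in X_\zeta$ of $(\lambda-L)g_\zeta=f$ does not depend on $\zeta$ in the ball $|z|<r/2$.
\end{lemma}

\proof For $\tau\in\C^n$ with $|\im\tau|<r$, the substitution $z=\zeta(x+\tau)$ turns $L$ into an operator $L_{\zeta,\tau}$ on $\R^n$. Its coefficients have bounded derivatives and depend holomorphically on $(\zeta,\tau)$. By (\ref{ell}) it is uniformly strongly elliptic. By the Lax--Milgram lemma and elliptic regularity, there is $\lambda_0$ such that $\lambda-L_{\zeta,\tau}:H^{k+2}(\R^n)\to H^k(\R^n)$ is invertible for all $\lambda\geq\lambda_0$ and $k\geq0$. The inverse is holomorphic in $(\zeta,\tau)$. Taking $\tau=0$ proves injectivity on $X_\zeta$.

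Let $f\in X_\zeta$. By Cauchy's formula, $\tau\mapsto f(\zeta(\cdot+\tau))$ is holomorphic with values in each $H^k$. So is
$$
U_{\zeta,\tau}=(\lambda-L_{\zeta,\tau})^{-1}f(\zeta(\cdot+\tau)).
$$
By uniqueness, $U_{\zeta,\tau+\tau'}(x)=U_{\zeta,\tau}(x+\tau')$ for real $\tau'$. Hence the holomorphic function $g_\zeta(\zeta\tau)=U_{\zeta,\tau}(0)$ satisfies $g_\zeta(\zeta(x+\tau))=U_{\zeta,\tau}(x)$. It belongs to $X_\zeta$ and solves the equation.

If $f\in\sS$, then $U_{\zeta,\tau}$ is holomorphic in $\zeta$ too. So $g_\zeta(z)=U_{\zeta,z/\zeta}(0)$ is holomorphic in $(\zeta,z)$ for $|z|<r/2$. For real $\zeta$, the restriction of $g_\zeta$ to $\R^n$ is the unique $H^2$ solution of $(\lambda-L)g=f$, which does not depend on $\zeta$. Analytic continuation ends the proof.\qed

Let $V=\{|x|<R-1,\ |y|<\eps/2\}$.

\begin{pro}\label{propagator}
There are bounded linear maps $E(t)$ from $\sS$ to the bounded holomorphic functions on $V$, defined for $|\arg t|<\frac\pi2+\alpha$, with the following properties.
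\begin{description}
\item{(i)} $E(t)f$ is holomorphic in $t$, and tends to $f$ as $t\to0$ along a ray.
\item{(ii)} If $f$ and $Lf$ are in $\sS$, then $\partial_tE(t)f=E(t)Lf$.
\item{(iii)} For each $K>0$ there are $t_0,C>0$ such that
$$
\sup_V|E(t)f|\leq C\sup_{\Gamma_{\delta/2}}e^{-K\jx^2}|f|\qquad\text{for }|t|\leq t_0 .
$$
These constants depend on $b$ and $b_0$ only through the constant $C_0$ of {\rm(H1)}.
\end{description}
\end{pro}

\proof Let $\mathcal H_\pm$ be the closure of $X_{\zeta_\pm}$ in $L^2(\Omega_\pm)$. Its elements are holomorphic, and convergence in $\mathcal H_\pm$ implies uniform convergence on $V$.

Consider $L$ as an operator in $\mathcal H_\pm$ with the dense domain $X_{\zeta_\pm}$. By (\ref{garding}) with $\kappa=0$, its numerical range lies in a set
$$
\{\sigma\in\C:\ \re(e^{i\vartheta}\sigma)\leq C\text{ for all }\vartheta\in I_\pm\}.
$$
By Lemma \ref{resolvent}, $\lambda-L$ has dense range for large $\lambda$. We recall the standard consequence (\cite{Ka66}, Ch.~V \S3 and Ch.~IX \S1). Such an operator is closable, and its closure $A_\pm$ generates a strongly continuous semigroup $e^{tA_\pm}$ on each ray $\arg t\in I_\pm$. Moreover $e^{tA_\pm}$ is holomorphic in $t$ in the interior of this sector.

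Let $f\in\sS$. The Laplace transform of $t\mapsto e^{tA_\pm}f$ on $\R^+$ is $(\lambda-A_\pm)^{-1}f=g_{\zeta_\pm}$. By Lemma \ref{resolvent} these two transforms agree near $z=0$. So $e^{tA_+}f=e^{tA_-}f$ near $z=0$ for $t>0$. By analytic continuation this holds on $V_0$ for $|\arg t|<\pi/4$. The two functions therefore glue together on $V_0$, and define $E(t)f$. Properties {\it (i)} and {\it (ii)} follow.

For $\kappa>0$, (H1) bounds the right side of (\ref{garding}) by $C_1(1+\kappa)^2\int\jx^2\omega|f|^2$. In this form the inequality extends to the domain of $A_\pm$, because $\omega$ and $\jx^2\omega$ are bounded. Put
$$
\kappa_0=K+1,\qquad t_0^{-1}=C_1(2+\kappa_0)^2,\qquad\kappa(\sigma)=\kappa_0+\sigma/t_0 .
$$
For $\vartheta\in I_\pm$ let $f_\sigma=e^{\sigma e^{i\vartheta}A_\pm}f$. Then, for $0\leq\sigma\leq t_0$,
$$
\frac d{d\sigma}\int_{\Omega_\pm}e^{-2\kappa(\sigma)\jx^2}|f_\sigma|^2
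\leq2\Big(C_1\big(1+\kappa(\sigma)\big)^2-\frac1{t_0}\Big)\int_{\Omega_\pm}\jx^2e^{-2\kappa(\sigma)\jx^2}|f_\sigma|^2\leq0 .
$$
The tubes have bounded width. So at $\sigma=0$ the integral on the left is at most $C(\sup e^{-K\jx^2}|f|)^2$. The mean value inequality in $V_0$ now gives {\it (iii)}.\qed

\noindent{\sc Proof of Theorem \ref{main}} {\it (a)}. We return to general $b$ and $b_0$. For $0<\mu\leq1$ let $\chi_\mu(z)=e^{-\mu(z^2)^2}$. Since $\delta\leq1/4$, we have on $\Gamma_\delta$
$$
\re\,(z^2)^2\geq|x|^4-6|x|^2|y|^2\geq\tfrac12|x|^4-1,\qquad\text{so}\qquad|\chi_\mu|\leq e^{1-\mu|x|^4/2}.
$$
Multiply $b,b_0,\gvf$ and $q$ by $\chi_\mu$, and mark the new objects with an index $\mu$. The lower order coefficients of $L^\mu$ are bounded. Hypothesis (H1) and Definition \ref{adm} hold on $\Gamma_\delta$ uniformly in $\mu$. By Proposition \ref{gevrey}, the coefficients $u^\mu_\ell$ of the new formal solution belong to $\sS$ and satisfy (\ref{gev}) uniformly in $\mu$. Also $u_\ell^\mu\to u_\ell$ locally uniformly as $\mu\to0$.

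Apply Proposition \ref{propagator} to $L^\mu$, with the constant $\max(K,K')$. Choose a sector $\Sigma=\Sigma(\alpha,t_0)$, independent of $\mu$, on which this proposition and Definition \ref{adm} both apply. On $\Sigma$ the function $t\mapsto q^\mu(t)\in\sS$ is holomorphic, and its derivatives are continuous up to $t=0$. Define, integrating along the segment,
$$
u^\mu(t)=E^\mu(t)\gvf^\mu+\int_0^tE^\mu(s)\,q^\mu(t-s)\,ds .
$$
This function is holomorphic on $\Sigma\times V$. By {\it (ii)}, (\ref{rec}) and induction on $\ell$,
$$
\partial_t^\ell u^\mu(t)=E^\mu(t)u^\mu_\ell+\int_0^tE^\mu(s)\,(\partial_t^\ell q^\mu)(t-s)\,ds .
$$
So {\it (iii)} gives constants $C,M$, independent of $\mu$ and $\ell$, such that on $\Sigma\times V$
$$
|\partial_t^\ell u^\mu|\leq CM^\ell(2\ell)!\,,\qquad|\partial_t^\ell u^\mu-u_\ell^\mu|\leq CM^{\ell+1}(2\ell+2)!\,|t| .
$$
The second bound comes from the first and from {\it (i)}.

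By Montel's theorem, a sequence $u^{\mu_k}$ with $\mu_k\to0$ converges locally uniformly to some $u\in\sO(\Sigma\times V)$. The limit satisfies the same two bounds, with $u_\ell$ in place of $u^\mu_\ell$. So $u$ is the 1-sum of $\hu$. Finally, $\partial_tu-Lu-q$ is a 1-sum of the zero series, and it vanishes by Watson's Lemma.\qed

\subsection{Case of a trapped geodesic}

We now take $\hq=0$. Hypothesis (H3) is not used in this subsection. We first recall four known results.

\medskip

\noindent$\bullet$ {\em The Borel transform} (\cite{Bal00}, Ch.~6). If $\hu$ is 1-summable in the direction 0 at $x_0$, then $w(\tau,z)=\sum u_\ell(z)\tau^\ell/\ell!^2$ converges near $\tau=0$. It extends holomorphically to an infinite sector around $\R^+$, with a bound $Ce^{K|\tau|}$, uniformly for $z$ near $x_0$. By the beta integral,
\begin{equation}\label{borel}
\sum_{\ell\geq0}\frac{s^{2\ell}}{(2\ell)!}L^\ell\gvf(z)=\partial_s\Big(s\int_0^1w\big(s^2\sigma(1-\sigma),z\big)\,d\sigma\Big).
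\end{equation}
So the left side also extends to a sector around $\R^+$, with a bound $Ce^{K|s|^2}$.

\medskip

\noindent$\bullet$ {\em The wave equation.} For smooth $\gvf$, the problem
\begin{equation}\label{wave}
\partial_s^2v=Lv,\qquad v(0,\cdot)=\gvf,\qquad\partial_sv(0,\cdot)=0
\end{equation}
has a unique smooth solution $v_\gvf$ on $\R\times\R^n$. By finite speed of propagation and energy estimates, $\gvf\mapsto v_\gvf$ is continuous for the $C^\infty$ topologies. If $\gvf$ is real analytic, then $v_\gvf$ is given near $s=0$ by the series (\ref{borel}). It is real analytic everywhere, since analytic singularities propagate along null bicharacteristics (\cite{Ho71}). The same holds on a closed analytic manifold. Combining the two facts, we obtain:
\begin{equation}\label{disc}
\parbox{0.84\textwidth}{\em If $\hu$ is 1-summable in the direction 0 at a real point, there are a real ball $B$ and $\beta\in(0,1/4]$ with the following property. For all $x\in B$ and $T\geq1$, the function $v_\gvf(\cdot,x)$ extends holomorphically to the disc $|s-T|<2\beta T$, where it is bounded by $Ce^{KT^2}$.}
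\end{equation}

\noindent$\bullet$ {\em Propagation of smallness} (\cite{LR95}, \cite{LL12}). Let $P$ be a second order elliptic operator with smooth coefficients and real principal symbol, on a connected open subset $\mathcal U$ of a manifold. Let $\mathcal C\subset\mathcal U$ be compact and let $\mathcal V\subset\mathcal U$ be open and non-empty. There are $C>0$ and $\gamma\in(0,1)$ such that, for smooth $W$,
\begin{equation}\label{interp}
\sup_{\mathcal C}|W|\leq C\,\|W\|_{C^1(\mathcal U)}^{1-\gamma}\Big(\sup_{\mathcal U}|PW|+\sup_{\mathcal V}|W|\Big)^\gamma .
\end{equation}
The usual statement has $H^1$ and $L^2$ norms. It rests on Carleman estimates, which are not affected by bounded complex lower order terms. The form (\ref{interp}) follows by interpolating the sup norm between the $L^2$ and $C^1$ norms.

\medskip

\noindent$\bullet$ {\em Gaussian beams} (\cite{Ra82}). Let $(x(s),\xi(s))=\Phi_s(x_1,\xi_1)$, where $m(x_1,\xi_1)=1$, and let $T,N>0$. On $[-2T,2T]\times\R^n$ there are a smooth phase $\psi$ and a finite sum $\mathsf A_\lambda=\sum_{j\geq0}\lambda^{-j}\mathsf A_j$ of smooth compactly supported amplitudes such that:
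\begin{description}
\item{--} $\psi(0,x)=(x-x_1)\cdot\xi_1+\frac i2|x-x_1|^2$, and $\mathsf A_\lambda(0,x)=1$ near $x_1$;
\item{--} $\im\psi\geq c|x-x(s)|^2$ on the supports of the $\mathsf A_j$;
\item{--} on the curve $x=x(s)$, we have $\psi=0$, $\partial_s\psi=-1$ and $\mathsf A_0\neq0$;
\item{--} $(\partial_s^2-L)(\mathsf A_\lambda e^{i\lambda\psi})=O(\lambda^{-N})$ in $C^N$ as $\lambda\to+\infty$.
\end{description}

The next lemma is the key point. If a wave is holomorphic in a large disc of time over one small ball, then its high frequencies are small everywhere, at a rate proportional to the radius of the disc. For $\lambda,T\geq1$ and $0<\beta\leq1/4$, we write
$$
k(s)=\exp\Big(i\lambda s-\frac{\lambda s^2}{2T}\Big),\qquad J_{\lambda,T}v(x)=\int_{-\beta T}^{\beta T}k(s)\,v(T+s,x)\,ds .
$$

\begin{lemma}\label{window}
Let $U$ be a connected, relatively compact open subset of $\R^n$, or a closed connected manifold with $L$ its Laplacian. Let $B\subset U$ be open and non-empty, and let $\sK\subset U$ be compact. There are $C,c_2>0$, independent of $\lambda$ and $T$, with the following property.

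Let $v$ be a smooth solution of $\partial_s^2v=Lv$ with $\|v\|_{C^1([0,2T]\times U)}\leq M$. Suppose that, for $x\in B$, $v(\cdot,x)$ extends holomorphically to a neighbourhood of the disc $|s-T|\leq\beta T$, and is bounded by $M$ on this disc. Then
$$
\sup_{\sK}|J_{\lambda,T}v|\leq C\,T\,M\,e^{3\lambda-c_2\lambda T}.
$$
\end{lemma}

\proof On $\mathcal U=(-1,1)\times U$ consider
$$
W(\sigma,x)=\int_{-\beta T}^{\beta T}k(s-i\sigma)\,v(T+s,x)\,ds .
$$
For real $|s|\leq\beta T$ we have $|k(s-i\sigma)|\leq e^{3\lambda/2-\lambda s^2/2T}$ and $|k'(s-i\sigma)|\leq3\lambda|k(s-i\sigma)|$. So $\|W\|_{C^1(\mathcal U)}\leq CTMe^{3\lambda}$. Integrating by parts,
$$
(\partial_\sigma^2+L)W=\Big[k(s-i\sigma)\,\partial_sv(T+s,x)-k'(s-i\sigma)\,v(T+s,x)\Big]_{s=-\beta T}^{s=\beta T},
$$
and this is at most $CMe^{3\lambda-\beta^2\lambda T/2}$ in modulus.

For $x\in B$, move the path of integration to the broken line through $-\beta T$, $i\beta T$ and $\beta T$. On it $s=T(s_1+is_2)$, with $s_2\geq0$ and $|s_1|+s_2=\beta$. Hence
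$$
\log|k(s-i\sigma)|\leq3\lambda-\lambda T\Big(s_2-\frac{s_2^2}2+\frac{s_1^2}2\Big)\leq3\lambda-\frac{\beta^2}4\lambda T .
$$
So $|W|\leq CTMe^{3\lambda-\beta^2\lambda T/4}$ on $\mathcal V=(-1,1)\times B$. Apply (\ref{interp}) with $P=\partial_\sigma^2+L$ and $\mathcal C=\{0\}\times\sK$. None of $P$, $\mathcal U$, $\mathcal V$, $\mathcal C$ depends on $\lambda$ or $T$. The lemma follows with $c_2=\gamma\beta^2/4$.\qed

\noindent{\sc Proof of Theorem \ref{main}} {\it (b)}. Let $(x(s),\xi(s))=\Phi_s(x_1,\xi_1)$, with $m(x_1,\xi_1)=1$, project onto a trapped geodesic. There is a closed ball $\sK$ which contains $x(T)$ for arbitrarily large $T$. Consider the data
$$
\gvf_\lambda(z)=\exp\Big(i\lambda(z-x_1)\cdot\xi_1-\frac\lambda2(z-x_1)^2\Big).
$$
Since $\delta<1$, the function $-y\cdot\xi_1-\frac12|x-x_1|^2+\frac12|y|^2$ has an upper bound $C_2\geq0$ on $\Gamma_\delta$. So $\|\gvf_\lambda\|_{\sB_\delta}\leq e^{C_2\lambda}$.

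Let $B$ be a ball with rational centre and radius, and let $\beta\in(0,1/4]$ be rational. Take a ball $U$ containing $B$ and $\sK$, and let $c_2$ be given by Lemma \ref{window}. Fix $T=T(B,\beta)\geq1$ such that
\begin{equation}\label{T}
x(T)\in\sK\qquad\text{and}\qquad c_2T>C_2+3 .
\end{equation}
For each integer $N\geq1$ define
$$
\mathcal F_{B,\beta,N}=\big\{\gvf\in\sB_\delta:\ |\partial_s^jv_\gvf(T,x)|\leq N\,j!\,(2\beta T)^{-j}\ \text{ for all }j\geq0,\ x\in B\big\}.
$$
These sets are closed, convex and symmetric, and there are countably many of them. By (\ref{disc}) and Cauchy's inequalities, their union contains every $\gvf$ whose formal solution is 1-summable in the direction 0 at some real point. So it suffices to prove that they have empty interior.

Suppose that one of them has an interior point. Then it contains a ball centred at 0. Summing the Taylor series at $s=T$, we see that every $v_\gvf$ satisfies the hypotheses of Lemma \ref{window} with $M=C_T\|\gvf\|_{\sB_\delta}$. Take $\gvf=\gvf_\lambda$. By (\ref{T}),
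\begin{equation}\label{small}
J_{\lambda,T}v_{\gvf_\lambda}(x(T))=O\big(e^{(C_2+3-c_2T)\lambda}\big)\quad\text{is exponentially small as }\lambda\to+\infty .
\end{equation}

We now compute the same quantity with a Gaussian beam $w_\lambda=\mathsf A_\lambda e^{i\lambda\psi}$, taking its order of accuracy large. The even part of $w_\lambda$ in $s$ has the Cauchy data $(\gvf_\lambda,0)$, up to an exponentially small error. By energy estimates,
$$
v_{\gvf_\lambda}(s,x)=\tfrac12w_\lambda(s,x)+\tfrac12w_\lambda(-s,x)+O(\lambda^{-1})
$$
uniformly on $[0,2T]\times\sK$. Put $s=\sigma/\sqrt\lambda$ in the integral which defines $\sqrt\lambda\,J_{\lambda,T}$. All the integrands are dominated by $Ce^{-\sigma^2/2T}$, and the error term contributes $O(\lambda^{-1})$.

For the first term, $\psi(T+s,x(T))=-s+\frac12\psi_2s^2+O(s^3)$, with $\im\psi_2\geq0$. Its contribution tends to
$$
\tfrac12\mathsf A_0(T,x(T))\int_\R e^{(i\psi_2-1/T)\sigma^2/2}\,d\sigma\neq0 .
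$$
The contribution of the second term tends to 0. If $x(-T)\neq x(T)$, its integrand tends to 0 pointwise. If $x(-T)=x(T)$, then $\psi(-T-s,x(T))=s+O(s^2)$. The integrand is then $e^{2i\sqrt\lambda\,\sigma}$ times a function which converges in $L^1$, and the Riemann--Lebesgue lemma applies.

So $\sqrt\lambda\,J_{\lambda,T}v_{\gvf_\lambda}(x(T))$ has a non-zero limit. This contradicts (\ref{small}).\qed

The proof did not use the growth bound in (\ref{disc}). For generic data, the Borel transform has no holomorphic continuation at all to a set of the form (sector around $\R^+$) $\times$ (neighbourhood of a real point).

\section{Explicit conditions}

Theorem \ref{main} involves only the coefficients and the data. We work out its condition for a radial medium. Then we turn to closed manifolds, where every geodesic is trapped.

\subsection{Case of a radial diffusivity}

Let $a(x)=d(|x|)I$, and assume (H1)--(H3). Write $\varrho=|x|$. By (\ref{h}), along a trajectory in $\{m=1\}$,
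\begin{equation}\label{radial}
\frac d{ds}\varrho^2=2d(\varrho)\,x\cdot\xi,\qquad\frac d{ds}(x\cdot\xi)=1-\frac{\varrho\,d'(\varrho)}{2d(\varrho)}.
\end{equation}
The condition which appears is the one known in seismology as the Herglotz condition.

\begin{cor}\label{herglotz}
Let $n\geq2$. All admissible data give solutions which are 1-summable in the direction 0 at every real point if and only if
$$
\varrho\,d'(\varrho)<2d(\varrho)\quad\text{for all }\varrho>0 .
$$
If $n=1$, they always do.
\end{cor}

\proof If the inequality holds, then by (H3) the second derivative in (\ref{radial}) is bounded below by a positive constant. So $x\cdot\xi\to+\infty$. Since $\xi$ is bounded, $|x|\to\infty$.

If it fails, then by continuity equality holds at some $\varrho_0>0$. The point $(\varrho^2,x\cdot\xi)=(\varrho_0^2,0)$ is then an equilibrium of (\ref{radial}). When $n\geq2$ we can choose $|x|=\varrho_0$ and $\xi\perp x$, and the geodesic stays on the sphere of radius $\varrho_0$.

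When $n=1$, $\dot x=\pm\sqrt{a(x)}$ and no geodesic is trapped. In each case Theorem \ref{main} applies.\qed

As an example with rational coefficients, consider
$$
\partial_tu=\frac{1+\gamma\,(z^2)^2}{1+(z^2)^2}\,\Delta u,\qquad\gamma>0 .
$$
The diffusivity goes monotonically from 1 at the origin to $\gamma$ at infinity, and (H1)--(H3) hold for small $\delta_0$. With $Y=\varrho^4$, the condition of Corollary \ref{herglotz} reads $\gamma Y^2+(3-\gamma)Y+1>0$ for all $Y>0$. This means $\gamma<9$.

So in dimension $n\geq2$, all admissible data give summable solutions when $\gamma<9$. When $\gamma\geq9$, a generic $\gvf\in\sB_\delta$ gives a solution which is summable in the direction 0 at no real point. In dimension 1, all admissible data give summable solutions for every $\gamma$.

\subsection{Case of a closed manifold}

Let $\sM$ be a closed connected real analytic Riemannian manifold, and let $\Delta$ be its Laplace--Beltrami operator. Let $(e_j)$ be an orthonormal basis of eigenfunctions, with $-\Delta e_j=\lambda_j^2e_j$ and $\lambda_j\geq0$. Definition \ref{sum} makes sense in any analytic chart. Here we obtain a necessary and sufficient condition on each individual datum.

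\begin{thm}\label{closed}
Let $\gvf=\sum\gvf_je_j$ be real analytic on $\sM$, and let $\hu=\sum_\ell t^\ell\Delta^\ell\gvf/\ell!$. The following assertions are equivalent.
\begin{description}
\item{(i)} $\hu$ is 1-summable in the direction 0 at one point of $\sM$.
\item{(ii)} There are $C,c>0$ such that $|\gvf_j|\leq Ce^{-c\lambda_j^2}$ for all $j$.
\item{(iii)} $\hu$ converges for small $|t|$, uniformly on a complex neighbourhood of $\sM$.
\end{description}
\end{thm}

\proof Clearly {\it (iii)} implies {\it (i)}.

Assume {\it (ii)}. The functions $e^{\lambda_j\sigma}e_j(x)$ solve the fixed elliptic equation $(\partial_\sigma^2+\Delta)W=0$. By analytic elliptic regularity, the $e_j$ extend to a fixed complex neighbourhood of $\sM$, with bounds $Ce^{C\lambda_j}$. By Weyl's law, $\sum\gvf_je^{-t\lambda_j^2}e_j$ converges normally there for $|t|\leq c/2$. Its Taylor series in $t$ is $\hu$, which proves {\it (iii)}.

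Assume {\it (i)}. The solution of (\ref{wave}) is $v=\sum\gvf_j\cos(\lambda_js)\,e_j$. It is bounded in $C^1(\R\times\sM)$, because $\gvf$ is smooth. By (\ref{disc}), Lemma \ref{window} applies with $U=\sK=\sM$ and $M=Ce^{KT^2}$. Take $\lambda=\lambda_j$ large and $T=\epsilon\lambda$, where $\epsilon=c_2/2K$. Then
$$
\sup_{\sM}|J_{\lambda,T}v|\leq C\lambda\,e^{3\lambda-c_2\epsilon\lambda^2/2}.
$$
Now $k(s)=e^{i\lambda s-s^2/2\epsilon}$. Since $v$ is bounded, extending the integral $J_{\lambda,T}v$ to the whole real line changes it by $O(e^{-\beta^2\epsilon\lambda^2/2})$. The coefficient of $e_j$ in the extended integral is
$$
\gvf_j\int_\R e^{i\lambda s-s^2/2\epsilon}\cos\big(\lambda(T+s)\big)\,ds=\gvf_j\,\sqrt{\frac{\pi\epsilon}2}\,\Big(e^{-i\lambda T}+e^{i\lambda T}e^{-2\epsilon\lambda^2}\Big).
$$
The factor of $\gvf_j$ is bounded below in modulus for large $j$. This gives {\it (ii)}.\qed

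Thus, on a closed manifold, a divergent formal solution of the heat equation is never 1-summable in the positive direction.

\begin{thebibliography}{LMS99}

\bibitem[AC71]{AC71} J.~Aguilar, J.-M.~Combes, A class of analytic perturbations for one-body Schr\"odinger Hamiltonians, {\it Comm. Math. Phys.} 22 (1971), 269--279.

\bibitem[Ar68]{Ar68} D.G.~Aronson, Non-negative solutions of linear parabolic equations, {\it Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem[Bal99]{Bal99} W.~Balser, Divergent solutions of the heat equation: on an article of Lutz, Miyake and Sch\"afke, {\it Pacific J. Math.} 188 (1999), 53--63.

\bibitem[Bal00]{Bal00} W.~Balser, {\it Formal power series and linear systems of meromorphic ordinary differential equations}, Springer, 2000.

\bibitem[Bal04]{Bal04} W.~Balser, Multisummability of formal power series solutions of partial differential equations with constant coefficients, {\it J. Differential Equations} 201 (2004), 63--74.

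\bibitem[BL09]{BL09} W.~Balser, M.~Loday-Richaud, Summability of solutions of the heat equation with inhomogeneous thermal conductivity in two variables, {\it Adv. Dyn. Syst. Appl.} 4 (2009), 159--177; arXiv:0902.4843.

\bibitem[BM04]{BM04} W.~Balser, S.~Malek, Formal solutions of the complex heat equation in higher spatial dimensions, {\it RIMS K\^oky\^uroku} 1367 (2004).

\bibitem[BLR87]{BLR87} C.~Bardos, G.~Lebeau, J.~Rauch, Scattering frequencies and Gevrey 3 singularities, {\it Invent. Math.} 90 (1987), 77--114.

\bibitem[CPT12]{CPT12} O.~Costin, H.~Park, Y.~Takei, Borel summability of the heat equation with variable coefficients, {\it J. Differential Equations} 252 (2012), 3076--3092.

\bibitem[CT07]{CT07} O.~Costin, S.~Tanveer, Nonlinear evolution PDEs in $\R^+\times\C^d$: existence and uniqueness of solutions, asymptotic and Borel summability properties, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 24 (2007), 795--823.

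\bibitem[Doi96]{Doi96} S.~Doi, Smoothing effects of Schr\"odinger evolution groups on Riemannian manifolds, {\it Duke Math. J.} 82 (1996), 679--706.

\bibitem[Ha13]{Ha13} T.~Harg\'e, Borel summation of the small time expansion of the heat kernel. The scalar potential case, arXiv:1301.7742.

\bibitem[HS86]{HS86} B.~Helffer, J.~Sj\"ostrand, R\'esonances en limite semi-classique, {\it M\'em. Soc. Math. France} 24--25 (1986).

\bibitem[Ho71]{Ho71} L.~H\"ormander, Uniqueness theorems and wave front sets for solutions of linear differential equations with analytic coefficients, {\it Comm. Pure Appl. Math.} 24 (1971), 671--704.

\bibitem[Ka66]{Ka66} T.~Kato, {\it Perturbation theory for linear operators}, Springer, 1966.

\bibitem[LR95]{LR95} G.~Lebeau, L.~Robbiano, Contr\^ole exact de l'\'equation de la chaleur, {\it Comm. Partial Differential Equations} 20 (1995), 335--356.

\bibitem[LL12]{LL12} J.~Le Rousseau, G.~Lebeau, On Carleman estimates for elliptic and parabolic operators. Applications to unique continuation and control of parabolic equations, {\it ESAIM Control Optim. Calc. Var.} 18 (2012), 712--747.

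\bibitem[LLT26]{LLT26} S.~Li, Y.~Li, X.~Tang, Heat kernel and resurgence, arXiv:2606.21909.

\bibitem[LMS99]{LMS99} D.A.~Lutz, M.~Miyake, R.~Sch\"afke, On the Borel summability of divergent solutions of the heat equation, {\it Nagoya Math. J.} 154 (1999), 1--29.

\bibitem[Ly14]{Ly14} G.~\L ysik, The Borel summable solutions of heat equations on a real analytic manifold, {\it J. Math. Anal. Appl.} 410 (2014), 117--123.

\bibitem[Mk05]{Mk05} S.~Malek, On the summability of formal solutions of linear partial differential equations, {\it J. Dyn. Control Syst.} 11 (2005), 389--403.

\bibitem[MNS06]{MNS06} A.~Martinez, S.~Nakamura, V.~Sordoni, Analytic smoothing effect for the Schr\"odinger equation with long-range perturbation, {\it Comm. Pure Appl. Math.} 59 (2006), 1330--1351.

\bibitem[Mi12]{Mi12} S.~Michalik, On Borel summable solutions of the multidimensional heat equation, {\it Ann. Polon. Math.} 105 (2012), 167--177.

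\bibitem[Ra82]{Ra82} J.~Ralston, Gaussian beams and the propagation of singularities, in {\it Studies in partial differential equations}, MAA Stud. Math. 23 (1982), 206--248.

\bibitem[Re16]{Re16} P.~Remy, Gevrey order and summability of formal series solutions of some classes of inhomogeneous linear partial differential equations with variable coefficients, {\it J. Dyn. Control Syst.} 22 (2016), 693--711.

\bibitem[Ro91]{Ro91} L.~Robbiano, Th\'eor\`eme d'unicit\'e adapt\'e au contr\^ole des solutions des probl\`emes hyperboliques, {\it Comm. Partial Differential Equations} 16 (1991), 789--800.

\bibitem[RZ99]{RZ99} L.~Robbiano, C.~Zuily, Microlocal analytic smoothing effect for the Schr\"odinger equation, {\it Duke Math. J.} 100 (1999), 93--129.

\end{thebibliography}

\end{document}
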